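\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}

\title{\bf\large Optimal Dynamic Auctions with Covert Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We solve the revenue-maximization problem of a seller whose bidders can covertly learn about their private values at any time, including before they agree to participate. Learning is Brownian, so its cost is proportional to the variance it adds to a bidder's estimate. The seller may use any dynamic mechanism. For any number of asymmetric bidders whose private initial estimates have monotone hazard rates, we give an exact formula for the supremum of her profit. She approaches it, in exact equilibrium, by selling handicaps for entry fees and then running a dynamic Groves auction. The handicaps are ironed versions of the inverse hazard rates. When initial estimates are public, the solution extends to any number of goods, and optimal profit is the Moreau envelope of first-best surplus. The best sealed-bid mechanism can earn an arbitrarily small fraction of this profit.
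\end{abstract}

\section{Introduction}

About half of the corporate takeovers examined by \citet{BM07} were conducted as auctions among several potential buyers. A buyer in such a sale seldom knows at the outset what the target is worth to him. He finds out by paying for research, and how much research is worthwhile depends on what his rivals have found. The seller therefore has a reason to proceed in stages. She does not, however, control the research. She cannot verify that a bidder has done the work she asked for. Nor can she stop him from investigating before he accepts her terms and walking away if the news is bad.

Which mechanism maximizes her revenue? Existing answers impose one of two restrictions. Either the mechanism is static, so that bidders learn once and simultaneously \citep{Shi12,Mensch22}, or bidders cannot learn before they accept it \citep{ES07,CSZ09,GN17,LYF21}. The first restriction prevents the seller from coordinating research. The second lets her collect its value through entry fees that a bidder would want to investigate before paying.

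In this paper we remove both restrictions, for the Brownian learning technology of \citet{BSV12}. Each bidder pays a flow cost to let his estimate of his value move as a Brownian motion. He may start and stop whenever he likes, and nobody observes what he does. The seller may communicate with the bidders over many rounds, randomize, keep secrets, charge fees and offer refunds.

The difficulty is that a bidder can combine deviations. He can learn early, enter only after good news, misreport, and then ignore the seller's instructions. We show that one restriction on his indirect utility captures everything these deviations cost the seller. As usual, the utility must be nonnegative and convex in his estimate. In addition, its curvature cannot exceed that of the learning cost. These requirements apply at every estimate, including those he could reach only by deviating.

Our first main result (Theorem \ref{thm:public}) concerns bidders whose initial estimates $\theta$ are public. Let $W(\theta)$ be first-best surplus net of learning costs, and let $\kappa_i$ be bidder $i$'s cost per unit of variance before entry. For any number of goods and any feasibility constraint, optimal profit is
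\[
\min_{\lambda}\Big\{W(\theta-\lambda)+\sum_i\kappa_i|\lambda_i|^2\Big\}.
\]
The seller charges an entry fee and a per-unit premium $\lambda_i$, called a \emph{handicap}. She then organizes learning and allocation efficiently for the handicapped values. A bidder who expects the allocation $X_i$ keeps a rent of $|X_i|^2/(4\kappa_i)$, although he has no private information when he signs.

Our second main result (Theorem \ref{thm:private}) allows private, one-dimensional initial estimates with monotone hazard rates. The seller now offers a menu of handicaps. If early learning were impossible, each type's handicap would be his inverse hazard rate. That schedule may make the probability of winning rise so steeply with the report that a bidder would investigate before choosing from the menu. The optimal schedule departs from it only where the probability of winning is as steep as this threat allows. The key step is an ironing argument. It shows that the optimal handicaps are still monotone, and this rules out all the combined deviations.

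In both theorems the optimum is a supremum. We construct auctions with $O(\eps^{-3})$ rounds and an exact equilibrium whose profit is within $O(\eps)$ of it. Having several rounds matters: Proposition \ref{prop:static} shows that static mechanisms guarantee no positive fraction of optimal profit.

\textbf{Related literature.} Static optimal auctions with covert learning are studied by \citet{Shi12} for rotation-ordered signals and by \citet{Mensch22} for flexible signals. \citet{GMSZ21} treat static auctions in which costly actions affect valuations. \citet{Yoon25} compares sequential and simultaneous offers to two identical inattentive buyers. These papers cover learning technologies that we do not. Our contribution is to optimize over all dynamic mechanisms with any number of privately informed bidders.

Among dynamic models, \citet{CSZ09} show that the seller extracts the full surplus from initially uninformed bidders. \citet{ES07} introduce the handicap auction for privately informed bidders whose further information is released by the seller. \citet{GN17} and \citet{LYF21} make that information costly, and \citet{Ozbek26} allows private priors and learning costs with enforceable experiments. In all of these papers the additional information arrives after the participation decision. Our formulas show what becomes of full extraction and of inverse-hazard handicaps when it can arrive earlier. To our knowledge, this problem has not previously been solved for several bidders.

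The rent from the threat of early learning goes back to \citet{CK92}. To set the entry fees we make each contract tangent to the value of learning before purchase. This device is used by \citet{Mensch22} and, for a single buyer's refund contract, by \citet{Lyu24}. The link between the slope of an allocation rule and the curvature of a learning cost also appears in \citet{MR22}. After entry we use the Groves payments of \citet{BV10} and \citet{AS13}; \citet{BV02} and \citet{GS24} show that such payments induce efficient covert learning. Our ironing uses convex minorants, as in \citet{Myerson81}, but applies them to a different curve.

Section \ref{sec:model} sets up the model and gives necessary and sufficient conditions for implementation. Sections \ref{sec:public} and \ref{sec:private} solve the seller's problem with public and private estimates. Section \ref{sec:static} compares dynamic and static mechanisms, and Section \ref{sec:discussion} discusses the assumptions. Proofs not given in the text are in Appendix A.

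\section{Model}\label{sec:model}

A seller (she) offers $m$ goods to $n$ risk-neutral bidders (each of them he). She chooses an allocation $x=(x_1,\dots,x_n)$, with $x_i\in[0,1]^m$, from a finite set $\mathcal X$ that contains $0$. Her cost is $C(x)$, with $C(0)=0$. The leading case is a \emph{single object}: $m=1$, $C=0$, and $\mathcal X$ consists of $0$ and the unit vectors.

Bidder $i$ knows an initial estimate $\theta_i\in\R^m$ of his values. The estimates are independent and have compact supports $\Theta_i$. If his final estimate is $v_i$ and he pays $p_i$, his payoff is $v_i\cdot x_i-p_i$ less his learning costs. The seller's profit is $\sum_ip_i-C(x)$. Nobody discounts, and $|\cdot|$ is the Euclidean norm.

A bidder learns by running \emph{experiments}. An experiment adds a random increment $\Delta$ to his estimate. He may choose any distribution with mean zero and finite variance, jointly with any auxiliary private signal. Given the history and the chosen distributions, different bidders' outcomes are independent. Both the choice and the outcome are private. The cost is $\kappa_i\E|\Delta|^2$ before entry and $k_i\E|\Delta|^2$ afterward, where
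\[
0<k_i\le\kappa_i .
\]
The case $k_i=\kappa_i$ means that entry gives no access to better information. Two successive experiments amount to a single one with the same expected cost, because the variances of martingale increments add.

For $m=1$ this is the reduced form of Brownian learning. Suppose the estimate moves with variance $\sigma^2$ per unit of time while the bidder pays a flow cost $c$. By Skorokhod embedding and Wald's identity, he can generate any such increment at expected cost $(c/\sigma^2)\E\Delta^2$; compare \citet{MS19}.

A \emph{mechanism} has finitely many rounds $0,1,\dots,T$, with $T$ chosen by the seller. In each round every bidder runs an experiment, possibly the trivial one, and then sends the seller a message. She replies with private, possibly random, messages. Learning in round $0$ precedes any commitment by the bidder and is charged at the rate $\kappa_i$. Later learning is charged at the rate $k_i$. The allocation and payments are a possibly random function of all messages. Participation is voluntary: each bidder has a round-$0$ message that guarantees $x_i=0$ and $p_i=0$. A mechanism is \emph{static} if $T=0$.

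The seller commits to a mechanism and selects a Bayes--Nash equilibrium. We consider strategies with finite expected learning costs and integrable payments. Let $\Pi^*$ be the supremum of her expected profit.

\subsection{The planner's value}

Consider a planner who controls and observes all learning at the rates $k_i$. If she stops at the estimates $y$, she obtains $g(y)=\max_{x\in\mathcal X}\{y\cdot x-C(x)\}\ge0$. One more round of learning is described by the operator
\[
\cS\phi(y)=\sup\ \E\Big[\phi(y+\Delta)-\sum_ik_i|\Delta_i|^2\Big],
\]
where the supremum is over independent mean-zero increments $\Delta_1,\dots,\Delta_n$ with finite variance. Define
\[
W_t=\cS^tg,\qquad W=\lim_{t\to\infty}W_t,\qquad B=\sum_i\frac{m}{4k_i}.
\]
Thus $W$ is first-best surplus. Its definition involves no incentive constraints.

\begin{defn}
A continuous function $\phi:\R^{nm}\to\R_+$ is \emph{learning-proof} if $\phi(y)-k_i|y_i|^2$ is concave in $y_i$ for every $i$. It is a \emph{surplus function} if it is also convex, with all subgradients in $[0,1]^{nm}$.
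\end{defn}

A surplus function is convex and has no kink along any coordinate, so it is continuously differentiable.

\begin{lem}\label{lem:planner}
\begin{enumerate}
\item[(a)] Each $W_t$ is convex with subgradients in $[0,1]^{nm}$, and $g=W_0\le W_1\le\dots\le W\le g+B$. Every learning-proof $\phi$ satisfies $\cS\phi=\phi$. The function $W$ is a surplus function and is the smallest learning-proof function above $g$.
\item[(b)] The supremum in $\cS W_t(y)$ is attained by uniformly bounded, finitely supported increments that depend measurably on $y$.
\item[(c)] Suppose the current estimates are $z$ and $t$ rounds of learning remain. Fix $\ell\in\R^{nm}$. However the experiments and the allocation depend on the history, the expectation of $(v-\ell)\cdot x-C(x)$ less the remaining learning costs is at most $W_t(z-\ell)$. At the rates $k_i$, equality holds if the experiments in (b) are used and $x$ attains $g(v-\ell)$.
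\end{enumerate}
\end{lem}

\subsection{The bidder's rent}

Fix a mechanism and an equilibrium, and let $X_i(\theta_i)=\E[x_i\mid\theta_i]$. Since a bidder can change his estimate before entering, we need his indirect utility on all of $\R^m$.

\begin{lem}\label{lem:utility}
For each $i$ there is a differentiable convex function $U_i:\R^m\to\R_+$, with gradient in $[0,1]^m$, such that $U_i(z)-\kappa_i|z|^2$ is concave. Type $\theta_i$ obtains the equilibrium payoff $U_i(\theta_i)$, and $X_i(\theta_i)=\nabla U_i(\theta_i)$.
\end{lem}

The concavity condition says that an extra experiment before entry is unprofitable. Combined with $U_i\ge0$, it bounds the rent from below. Writing $X_i=X_i(\theta_i)$, we have
\begin{equation}\label{eq:rent}
0\le U_i\Big(\theta_i-\frac{X_i}{2\kappa_i}\Big)\le U_i(\theta_i)-\frac{|X_i|^2}{2\kappa_i}+\frac{|X_i|^2}{4\kappa_i}=U_i(\theta_i)-\frac{|X_i|^2}{4\kappa_i}.
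\end{equation}

A \emph{handicap schedule} is an integrable function $\lambda_i:\Theta_i\to\R^m$. We write $\lambda(\theta)=(\lambda_i(\theta_i))_i$. Profit equals total surplus less the bidders' payoffs. Applying Lemma \ref{lem:planner}(c) conditionally on $\theta$, with $\ell=\lambda(\theta)$, shows that for every profile of schedules,
\begin{equation}\label{eq:upper}
\text{profit}\ \le\ \E\,W(\theta-\lambda(\theta))+\sum_i\E\big[\lambda_i(\theta_i)\cdot X_i(\theta_i)-U_i(\theta_i)\big].
\end{equation}

\subsection{Handicap auctions}

To make \eqref{eq:upper} tight, the seller should run the planner's policy for the handicapped estimates. Simply cutting that policy off after $t$ rounds is not enough. The function $W_t$ need not be learning-proof, so a bidder might gain by learning before entry. We repair this with a small amount of randomization.

Fix $\eps\in(0,1)$ and let $N=\lceil B/(\eps^3\min_ik_i)\rceil$. Let $\tau$ be uniform on $\{0,\dots,N-1\}$, and let $Z$ be an independent standard normal vector in $\R^{nm}$. Define
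\[
W^\eps(y)=(1-\eps)\,\E\,W_\tau(y+\eps Z).
\]

\begin{lem}\label{lem:smooth}
$W^\eps$ is a surplus function, and $W^\eps\ge W-\eps(g+4B)$.
\end{lem}

\begin{defn}
The \emph{$\eps$-handicap auction} with schedules $\lambda_i$ and entry fees $e_i:\Theta_i\to\R$ runs as follows.
\begin{enumerate}
\item In round $0$, each bidder either stays out or selects a contract $r_i\in\Theta_i$ and submits a bid in $\R^m$. If anyone stays out, there is no trade and no payment. Otherwise bidder $i$ pays $e_i(r_i)$.
\item With probability $\eps$ the auction ends with $x=0$. Otherwise the seller draws and announces $\tau$ and $Z$. She adds $\eps Z_i$ to bidder $i$'s bid, which gives his \emph{opening bid} $b_i^0$, and changes his premium from $\lambda_i(r_i)$ to $\ell_i=\lambda_i(r_i)-\eps Z_i$.
\item Before each round $s=1,\dots,\tau$, she announces the standing bids $b$ and recommends the experiments that attain $\cS W_{\tau-s}(b)$. Every bidder may then revise his bid in either direction.
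\item At the final bids $b$ she chooses an allocation $x$ that attains $g(b)$. Bidder $i$ pays the further amount
\begin{equation}\label{eq:pay}
\ell_i\cdot x_i+C(x)-\sum_{j\ne i}\big(b_j\cdot x_j-k_j|b_j-b_j^0|^2\big).
\end{equation}
\end{enumerate}
\end{defn}

The squared bid revisions in \eqref{eq:pay} stand in for the rivals' unobserved learning costs. One may add to \eqref{eq:pay} any integrable function of $\tau$ and the rivals' opening bids, and deduct its expectation from the fee. This gives the usual pivot form without changing incentives.

A bidder is \emph{obedient} if he does not learn in round $0$, selects $r_i=\theta_i$, always bids his current estimate less his current premium, and runs the recommended experiments. Given a surplus function $\phi$ and the schedules, define
\begin{equation}\label{eq:V}
V_i(y_i)=\E\,\phi\big(y_i,\ \theta_{-i}-\lambda_{-i}(\theta_{-i})\big).
\end{equation}
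This function is nonnegative, convex and continuously differentiable, and $V_i(y_i)-k_i|y_i|^2$ is concave.

\begin{prop}\label{prop:implement}
Let the schedules be bounded and let $\phi=W^\eps$. Suppose that for each $i$ there is a function $U_i:\R^m\to\R_+$ such that $U_i(z)-\kappa_i|z|^2$ is concave and
\begin{equation}\label{eq:IC}\tag{IC}
V_i(z-\lambda_i(r))-V_i(r-\lambda_i(r))\le U_i(z)-U_i(r)\qquad\text{for all }z\in\R^m,\ r\in\Theta_i .
\end{equation}
Then obedience is an equilibrium of the $\eps$-handicap auction with fees $e_i(r)=V_i(r-\lambda_i(r))-U_i(r)$. Type $\theta_i$ obtains $U_i(\theta_i)$, his expected allocation is $X_i(\theta_i)=\nabla V_i(\theta_i-\lambda_i(\theta_i))$, and
\begin{equation}\label{eq:lower}
\text{\textup{profit}}\ \ge\ \E\,W^\eps(\theta-\lambda(\theta))+\sum_i\E\big[\lambda_i(\theta_i)\cdot X_i(\theta_i)-U_i(\theta_i)\big]-nm\eps .
\end{equation}
\end{prop}

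It remains to find schedules for which \eqref{eq:IC} holds and the bounds \eqref{eq:upper} and \eqref{eq:lower} meet. In what follows, $K=\E g(\theta)+4B+nm$.

\section{The optimal auction with public estimates}\label{sec:public}

Suppose first that each $\Theta_i$ is a single point. All private information is then acquired by choice.

\begin{thm}\label{thm:public}
With public initial estimates and any number of goods,
\begin{equation}\label{eq:moreau}
\Pi^*=\min_{\lambda\in\R^{nm}}\Big\{W(\theta-\lambda)+\sum_i\kappa_i|\lambda_i|^2\Big\}.
\end{equation}
The minimizer is the unique solution of $2\kappa_i\lambda_i=\nabla_iW(\theta-\lambda)$, $i=1,\dots,n$. For every $\eps\in(0,1)$, some $\eps$-handicap auction earns at least $\Pi^*-K\eps$.
\end{thm}

\begin{proof}
The objective is differentiable and strongly convex, which gives the statement about the minimizer. By \eqref{eq:rent}, in every equilibrium of every mechanism,
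\[
\lambda_i\cdot X_i-U_i(\theta_i)\le\lambda_i\cdot X_i-\frac{|X_i|^2}{4\kappa_i}\le\kappa_i|\lambda_i|^2 .
\]
Hence \eqref{eq:upper} shows that $\Pi^*$ is at most the minimum in \eqref{eq:moreau}.

For the converse, let $\lambda$ minimize the same objective with $W^\eps$ in place of $W$. Then $\nabla V_i(\theta_i-\lambda_i)=2\kappa_i\lambda_i$, and in particular $\lambda\ge0$. Put $U_i(z)=\kappa_i|z-\theta_i+\lambda_i|^2$. Since $k_i\le\kappa_i$,
\[
V_i(z-\lambda_i)-V_i(\theta_i-\lambda_i)\le2\kappa_i\lambda_i\cdot(z-\theta_i)+\kappa_i|z-\theta_i|^2=U_i(z)-U_i(\theta_i).
\]
So Proposition \ref{prop:implement} applies, with $\lambda_i\cdot X_i-U_i(\theta_i)=\kappa_i|\lambda_i|^2$. By \eqref{eq:lower}, Lemma \ref{lem:smooth} and $g(\theta-\lambda)\le g(\theta)$, profit is at least $W(\theta-\lambda)+\sum_i\kappa_i|\lambda_i|^2-K\eps$. This is at least the minimum in \eqref{eq:moreau} less $K\eps$.
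\end{proof}

The right-hand side of \eqref{eq:moreau} is the envelope of $W$ introduced by \citet{Moreau65}. Its simplicity has an economic explanation. By \eqref{eq:rent}, the rent a bidder can secure depends only on his expected allocation, and not on when or how much he is asked to learn. The seller therefore taxes the allocation at the marginal rent $X_i/(2\kappa_i)$ and distorts nothing else. In particular, with several goods she needs only one entry fee per bidder and one premium per bidder and good.

\section{The optimal auction with private estimates}\label{sec:private}

Now let $m=1$. Suppose $\theta_i$ has distribution $F_i$ on $[\lo_i,\hi_i]$, with a positive continuous density $f_i$. We assume that the inverse hazard rate $h_i=(1-F_i)/f_i$ is nonincreasing. The distributions and learning costs may differ across bidders.

For a schedule $\lambda_i$, define
\[
D_i(s)=\E\big[(\lambda_i(\theta_i)-\theta_i+s)\,\mathbf 1\{\theta_i>s\}\big],\qquad
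P_i(\lambda_i)=2\kappa_i\int_{-\infty}^{\infty}D_i(s)^+\,ds .
\]
On $[\lo_i,\hi_i]$, integration by parts gives $D_i(s)=\E[(\lambda_i-h_i)(\theta_i)\mathbf 1\{\theta_i>s\}]$. Thus $D_i(s)$ is the total excess of the handicaps over the inverse hazard rates among types above $s$. Below $\lo_i$ the function $D_i$ has slope one, and above $\hi_i$ it vanishes. Therefore
\begin{equation}\label{eq:P}
P_i(\lambda_i)=\kappa_i\big(D_i(\lo_i)^+\big)^2+2\kappa_i\int_{\lo_i}^{\hi_i}D_i(s)^+\,ds .
\end{equation}

\begin{thm}\label{thm:private}
With private initial estimates and monotone hazard rates,
\begin{equation}\label{eq:main}
\Pi^*=\min_{\lambda}\Big\{\E\,W(\theta-\lambda(\theta))+\sum_iP_i(\lambda_i)\Big\}.
\end{equation}
The minimum is attained by bounded, nonnegative, nonincreasing schedules. For every $\eps\in(0,1)$, some $\eps$-handicap auction with such schedules earns at least $\Pi^*-K\eps$.
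\end{thm}

We first study the convex program in \eqref{eq:main}. For a surplus function $\phi$, let
\[
J^\phi(\lambda)=\E\,\phi(\theta-\lambda(\theta))+\sum_iP_i(\lambda_i).
\]
The program does not require the schedules to be monotone. The auction does, because higher types are the ones willing to pay more for a lower premium. The next lemma shows that this requirement is free.

\begin{lem}\label{lem:iron}
For every profile $\lambda$ and every $i$, there is a nonnegative, nonincreasing schedule $\bar\lambda_i$ such that $J^\phi(\bar\lambda_i,\lambda_{-i})\le J^\phi(\lambda)$ and the associated function $\bar D_i$ is nonnegative on $[\lo_i,\hi_i]$.
\end{lem}

Flattening a schedule on an interval may raise the first term of $J^\phi$. The increase is governed by the slope of the expected allocation there. With a constant handicap, this slope is at most $2k_i$, because $\phi$ is learning-proof. The term $P_i$ falls at the rate $2\kappa_i\ge2k_i$, which covers the increase.

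\begin{prop}\label{prop:schedule}
For every surplus function $\phi$, the functional $J^\phi$ has a minimizer whose schedules are bounded, nonnegative and nonincreasing, and which satisfies the following for each $i$. First, $D_i\ge0$ on $[\lo_i,\hi_i]$. Second, for all $\theta_i\in[\lo_i,\hi_i]$,
\begin{equation}\label{eq:foc}
X_i(\theta_i):=V_i'(\theta_i-\lambda_i(\theta_i))=2\kappa_iD_i(\lo_i)+\int_{\lo_i}^{\theta_i}w_i(s)\,ds,
\end{equation}
where $0\le w_i\le2\kappa_i$, and $w_i=2\kappa_i$ wherever $D_i>0$. Conversely, every profile with these two properties minimizes $J^\phi$.
\end{prop}

On the set where $D_i=0$ we have $\lambda_i=h_i$ almost everywhere. So for almost every type, either the handicap is the inverse hazard rate, or the expected allocation rises at the largest rate that does not invite early learning. In Myerson's ironing the binding constraint is that the allocation must not fall. Here it is that the allocation must not rise too fast.

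\begin{proof}[Proof of Theorem \ref{thm:private}]
We drop the index $i$ when discussing one bidder. Take any equilibrium of any mechanism, and let $U$ be as in Lemma \ref{lem:utility}. Then $U'$ is nonnegative and Lipschitz, with $0\le U''\le2\kappa$ almost everywhere. Since $U\ge0$ on $\R$, we have $U'(-\infty)=0$. Hence
\[
U'(\theta)=\int_{\R}\mathbf 1\{\theta>s\}U''(s)\,ds,\qquad U(\theta)\ge\int_{\R}(\theta-s)^+U''(s)\,ds .
\]
For every schedule it follows that $\E[\lambda X-U]\le\int_{\R}DU''\,ds\le P(\lambda)$. By \eqref{eq:upper}, $\Pi^*\le\min J^W$. The statement about the minimizer is Proposition \ref{prop:schedule} with $\phi=W$.

For the converse, take the minimizer from Proposition \ref{prop:schedule} with $\phi=W^\eps$. Extend $X$ continuously to $\R$, with slope $2\kappa$ outside $[\lo,\hi]$, and put
\[
U(z)=\kappa D(\lo)^2+\int_{\lo}^zX(s)\,ds .
\]
By \eqref{eq:foc}, $U(z)-\kappa z^2$ is concave. For $z\le\lo$ we have $U(z)=\kappa(z-\lo+D(\lo))^2$, and for $z\ge\lo$ the function $U$ is nondecreasing. Thus $U\ge0$.

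Condition \eqref{eq:IC} reads $\int_r^z[X(s)-V'(s-\lambda(r))]\,ds\ge0$. It suffices to show that the integrand is nonnegative for $s\ge r$ and nonpositive for $s\le r$. On $[\lo,\hi]$ this holds because $X(s)=V'(s-\lambda(s))$, the schedule is nonincreasing, and $V'$ is nondecreasing. Outside that interval the integrand is nondecreasing, because $X$ has slope $2\kappa$ and $V'$ is $2k$-Lipschitz. It is continuous, so it keeps the required signs. Proposition \ref{prop:implement} therefore applies.

On $[\lo,\hi]$ we have $U(\theta)=\kappa D(\lo)^2+2\kappa D(\lo)(\theta-\lo)+\int_{\lo}^{\hi}(\theta-s)^+w(s)\,ds$. Together with \eqref{eq:foc}, this gives
\[
\E[\lambda X-U]=2\kappa D(\lo)^2-\kappa D(\lo)^2+\int_{\lo}^{\hi}wD\,ds=P(\lambda),
\]
where the last step uses $wD=2\kappa D^+$. By \eqref{eq:lower}, Lemma \ref{lem:smooth} and $\lambda\ge0$, profit is at least $J^W(\lambda)-K\eps\ge\min J^W-K\eps$.
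\end{proof}

For an illustration, take a single object and one bidder, with $\theta$ uniform on $[0,1]$, $k=\kappa$, and $d=1/(4\kappa)\le1/2$. Then $W(y)=\kappa(y+d)^2$ for $|y|\le d$, and $W(y)=y^+$ otherwise. Let $\lambda(\theta)=1/2$ for $|\theta-1/2|\le d$, and let $\lambda(\theta)=h(\theta)=1-\theta$ elsewhere. On $[0,1]$ we get $D(s)=\frac12\big(d^2-(s-\frac12)^2\big)^+$, and $X$ rises from $0$ to $1$ with slope $2\kappa$ exactly where $D>0$. So this schedule is optimal. Its flat part reproduces the allocation of a posted price of $1/2$.

The theorem also measures what the seller loses by not controlling information. Let $\Pi^0=\E\,W(\theta-h(\theta))$, and let $X_i^0(\theta_i)=V_i'(\theta_i-h_i(\theta_i))$ be computed with $\phi=W$ and $\lambda=h$.

\begin{cor}\label{cor:benchmark}
If learning in round $0$ were impossible, the supremum of profit would be $\Pi^0$. With such learning,
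\[
\Pi^0-\sum_i\frac1{4\kappa_i}\le\Pi^*\le\Pi^0 .
\]
Moreover, $\Pi^*=\Pi^0$ if and only if each $X_i^0$ vanishes at $\lo_i$ and is $2\kappa_i$-Lipschitz.
\end{cor}

Thus the inverse-hazard handicaps of \citet{ES07} survive exactly when they exclude the lowest type and produce a sufficiently flat allocation. As all $k_i\to\infty$ we have $B\to0$, so $\Pi^*$ converges to Myerson's profit $\E g(\theta-h(\theta))$.

\section{The gain from sequential bidding}\label{sec:static}

Consider a single object and $n$ identical bidders with the public estimate $\mu$ and $k_i=\kappa_i=\kappa$. Put $d=1/(4\kappa)$ and assume $\mu>-d$. Values are measured net of the seller's own, so $\mu<0$ means that trade is worthwhile only after good news.

\begin{prop}\label{prop:static}
\begin{enumerate}
\item[(a)] The optimal handicaps are equal and lie in $[0,2d/n]$. Optimal profit is within $d/n$ of first-best surplus, and $\Pi^*\to\mu+d$ as $n\to\infty$.
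\item[(b)] If $\mu<0$, then for every $n$, every static mechanism earns at most $2d(\mu+d)^2/\mu^2$.
\end{enumerate}
Consequently, the ratio of the best static profit to $\Pi^*$ is arbitrarily small when $\mu$ is close enough to $-d$ and $n$ is large enough.
\end{prop}

A common handicap acts as a reserve price. Unlike Myerson's reserve, it vanishes as competition grows, because each bidder's rent is quadratic in his probability of winning. The static loss arises because simultaneous research either fails to find a buyer or finds several and wastes the cost of all but one. \citet{KWW16} identify a similar welfare loss with one-shot inspections. Appendix B solves the case $n=2$ in closed form.

\section{Discussion}\label{sec:discussion}

\textbf{Refunds and longer mechanisms.} Options and stochastic return policies are mechanisms in our sense, since only the final allocation and total payments matter. An unbounded number of rounds does not help either, as long as play ends almost surely and expected learning costs are finite. The estimates then converge in $L^2$. Since $g$ is Lipschitz, Lemma \ref{lem:planner}(c) passes to the limit with $W$ in place of $W_t$. Lemma \ref{lem:utility} is unchanged, so both upper bounds remain valid. We do not claim that a mechanism with finitely many rounds attains the supremum.

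\textbf{Commitment and equilibrium.} A bidder may learn before entering, but once he has entered he is bound by the payment rule. A right to withdraw after every round would define a different problem. We also follow the usual convention that the seller selects the equilibrium.

\textbf{Scope.} The learning technology is a substantive assumption. The proofs use that the available experiments do not depend on the current estimate and that the cost per unit of variance is constant. They do not cover entropy costs or signals with diminishing returns. The monotone hazard rate is needed only for the lower bound in Theorem \ref{thm:private}. For arbitrary distributions with compact support, the infimum of the objective in \eqref{eq:main} remains an upper bound on profit.

\section*{Appendix A}

\begin{proof}[{\bf Proof of Lemma \ref{lem:planner}}]
(a) The operator $\cS$ is monotone and satisfies $\cS\phi\ge\phi$. It takes a supremum of averages of translates of $\phi$, less constants. It therefore preserves convexity, and it preserves the inequalities $0\le\phi(y+su)-\phi(y)\le s$ for coordinate vectors $u$ and $s\ge0$. This proves the claims about the shape and ordering of the $W_t$.

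If $\phi$ is learning-proof, Jensen's inequality applied to one bidder at a time gives $\E\phi(y+\Delta)\le\phi(y)+\sum_ik_i\E|\Delta_i|^2$. Hence $\cS\phi=\phi$. If also $\phi\ge g$, then $\phi\ge W_t$ for all $t$. For fixed $y$,
\[
g(y+z)\le g(y)+\sqrt m\sum_i|z_i|\le g(y)+B+\sum_ik_i|z_i|^2 ,
\]
and the last expression is learning-proof in $z$. Evaluating at $z=0$ gives $W\le g+B$. The same argument gives
\begin{equation}\label{eq:twog}
\cS^t(2g)\le2g+4B\qquad\text{for all }t.
\end{equation}
By monotone convergence, $\cS W=\sup_t\cS W_t=W$. Using two-point increments for a single bidder shows that $W$ is learning-proof. It inherits convexity and the subgradient bounds from the $W_t$.

(b) Fix the increments of the bidders other than $i$, and let $\psi(z)=\E W_t(y_i+z,y_{-i}+\Delta_{-i})$. The function $\psi(z)-k_i|z|^2$ is continuous and tends to $-\infty$ faster than linearly. Its concave envelope at $0$ is therefore attained by a mean-zero distribution on at most $m+1$ points \citep[Section X.1.5]{HUL93}. By Jensen's inequality this distribution is an optimal increment for bidder $i$.

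Let $q$ be a supergradient of the envelope at $0$. Each support point $z$ maximizes $\psi(z)-k_i|z|^2-q\cdot z$. Every subgradient of $\psi$ at $z$ must then equal $q+2k_iz$, so this vector lies in $[0,1]^m$. Averaging gives $q\in[0,1]^m$. Hence every coordinate of $z$ is at most $1/(2k_i)$ in absolute value.

Replacing the increments one bidder at a time, we may restrict all of them to mean-zero distributions on $m+1$ points in these boxes. The points and weights range over a compact set, and the objective is jointly continuous in them and in $y$. The measurable maximum theorem gives the claim.

(c) For $t=0$ this is the definition of $g$. For $t\ge1$, condition on the full history, including all private information. The next increments are independent with mean zero, and they cost at least $\sum_ik_i\E|\Delta_i|^2$. By induction the expectation is at most $\cS W_{t-1}(z-\ell)=W_t(z-\ell)$. The stated policy gives equality at each step.
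\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:utility}}]
Fix the other bidders' equilibrium strategies. A \emph{plan} for bidder $i$ chooses experiments and messages as functions of the increments, signals and messages he has observed. The same plans are available at every initial estimate $z\in\R^m$, and the distribution of play under a plan does not depend on $z$. The payoff from a plan is therefore affine in $z$, with slope $\E x_i\in[0,1]^m$.

Let $U_i(z)$ be the supremum over plans. It equals the equilibrium payoff at $z=\theta_i$. Since the slopes are bounded, it is finite everywhere and convex, with subgradients in $[0,1]^m$. Type $\theta_i$'s plan is optimal at $\theta_i$, so $X_i(\theta_i)$ is a subgradient there. Staying out gives $U_i\ge0$.

The bidder can begin round $0$ with a two-point experiment $\Delta$ and then follow a nearly optimal plan for $z+\Delta$. Hence $U_i(z)\ge\E U_i(z+\Delta)-\kappa_i\E|\Delta|^2$. This says that $U_i(z)-\kappa_i|z|^2$ is concave. A convex function with this property is differentiable.
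\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:smooth}}]
Nonnegativity, convexity and the subgradient bounds are inherited from the $W_t$. Let $\bar W=N^{-1}\sum_{t<N}W_t$. The operator $\cS$ is convex, being a supremum of affine operators. Therefore
\[
\cS\bar W\le\frac1N\sum_{t<N}W_{t+1}=\bar W+\frac{W_N-g}{N}\le\bar W+\frac BN .
\]
Let $\cS_i$ be the version of $\cS$ in which only bidder $i$ learns. Then $\cS_i\bar W$ is convex and Lipschitz. Moreover $\cS_i\bar W-k_i|y_i|^2$ is concave in $y_i$, since it is the concave envelope in $y_i$ of $\bar W-k_i|y_i|^2$. The difference $\rho=\cS_i\bar W-\bar W$ lies in $[0,B/N]$.

Let $u$ be a unit vector in bidder $i$'s coordinates. Differentiating the Gaussian density gives
\[
\partial_u^2\,\E\rho(y+\eps Z)=\eps^{-2}\,\E\big[\rho(y+\eps Z)\big((u\cdot Z)^2-1\big)\big]\ge-\frac{B}{N\eps^2}\ge-\eps k_i .
\]
Since $\bar W=\cS_i\bar W-\rho$, we obtain $\partial_u^2W^\eps\le(1-\eps)(2+\eps)k_i\le2k_i$. So $W^\eps$ is a surplus function.

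By Jensen's inequality $W^\eps\ge(1-\eps)g$, and hence $W^\eps\ge\cS^t((1-\eps)g)$ for all $t$. Write $g=\frac1{1+\eps}(1-\eps)g+\frac\eps{1+\eps}\,2g$. The operator $\cS^t$ is convex, as a composition of monotone convex operators. With \eqref{eq:twog}, this gives $(1+\eps)W_t\le W^\eps+\eps(2g+4B)$. Now let $t\to\infty$ and use $W\ge g$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:implement}}]
Suppose all bidders other than $i$ are obedient. Whatever $i$ does, their final bids are $b_j=v_j-\ell_j$, and $b_j-b_j^0=v_j-\theta_j$ is a sum of bounded martingale increments. Thus $k_j\E|b_j-b_j^0|^2$ is bidder $j$'s expected learning cost.

Suppose bidder $i$ has the estimate $z$ after his round-$0$ experiment and selects the contract $r$. Condition on $\theta_{-i}$, $\tau$, $Z$ and the event that the auction does not end at step 2. By \eqref{eq:pay}, his continuation payoff before the fee is the expectation of $(v-\ell)\cdot x-C(x)$ less all bidders' remaining learning costs. By Lemma \ref{lem:planner}(c), this is at most
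\[
W_\tau\big((z-\lambda_i(r),\ \theta_{-i}-\lambda_{-i}(\theta_{-i}))+\eps Z\big).
\]
Equality holds if he bids truthfully from round $0$ onward and follows the recommendations. His best payoff from the contract $r$ is therefore $V_i(z-\lambda_i(r))-e_i(r)$.

By \eqref{eq:IC}, this payoff is at most $U_i(z)$. Staying out yields $0\le U_i(z)$. So any strategy that starts with an experiment $\Delta$ yields at most $\E U_i(\theta_i+\Delta)-\kappa_i\E|\Delta|^2\le U_i(\theta_i)$, by Jensen's inequality. Obedience yields exactly $U_i(\theta_i)$ and is thus a best reply.

A bidder with the estimate $z$ could copy the plan of the obedient type $\theta_i$. Hence
\[
U_i(\theta_i)+(z-\theta_i)\cdot X_i(\theta_i)\le V_i(z-\lambda_i(\theta_i))-e_i(\theta_i)\qquad\text{for all }z,
\]
with equality at $z=\theta_i$. It follows that $X_i(\theta_i)=\nabla V_i(\theta_i-\lambda_i(\theta_i))$.

Finally, expected total surplus under obedience is $\E W^\eps(\theta-\lambda(\theta))+\E[(\lambda(\theta)-\eps Z)\cdot x]$. Since $\E[Z\cdot x]\le nm$, subtracting the bidders' payoffs gives \eqref{eq:lower}.
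\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:iron}}]
Fix the other schedules and drop the index $i$. Up to a constant, the objective is $\E V(\theta-\lambda(\theta))+P(\lambda)$. For $s\in[\lo,\hi]$ let
\[
L=\E[\lambda(\theta)\mathbf 1\{\theta>s\}],\qquad H=\E[h(\theta)\mathbf 1\{\theta>s\}],\qquad M=\max\{L,H\}.
\]
We view these also as continuous functions of the quantile $u=1-F(s)\in[0,1]$. Since $h$ is nonincreasing, $H$ is convex in $u$.

Let $\bar L$ be the greatest convex minorant of $M$ in $u$. Then $H\le\bar L\le M$. The function $\bar L$ is continuous, agrees with $M$ at both endpoints, and is affine in $u$ on each component of $\{\bar L<M\}$. Define $\bar\lambda(\theta)$ as the derivative of $\bar L$ at $u=1-F(\theta)$, taken one-sided at kinks. This schedule is integrable and nonincreasing, and $\bar L=\E[\bar\lambda(\theta)\mathbf 1\{\theta>s\}]$. It is nonnegative because $\bar L\ge0$ and $\bar L$ vanishes at $u=0$. We have $\bar D=\bar L-H\ge0$ and $D^+=M-H$, and the two agree at $s=\lo$. By \eqref{eq:P},
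\begin{equation}\label{eq:saving}
P(\lambda)-P(\bar\lambda)=2\kappa\int_{\lo}^{\hi}(M-\bar L)\,ds .
\end{equation}

Let $\bar X(\theta)=V'(\theta-\bar\lambda(\theta))$ on $(\lo,\hi)$. It is nondecreasing, with values in $[0,1]$. On each component of $\{\bar L<M\}$ the schedule $\bar\lambda$ is constant, so there the measure $d\bar X$ has density at most $2k\le2\kappa$. By convexity of $V$ and Fubini's theorem,
\begin{align*}
\E V(\theta-\bar\lambda)-\E V(\theta-\lambda)
&\le\E[\bar X(\lambda-\bar\lambda)]\\
&=\bar X(\lo+)\,(L-\bar L)\big|_{s=\lo}+\int_{(\lo,\hi)}(L-\bar L)\,d\bar X\\
&\le\int_{(\lo,\hi)}(M-\bar L)\,d\bar X\ \le\ 2\kappa\int_{\lo}^{\hi}(M-\bar L)\,ds .
\end{align*}
The boundary term is nonpositive because $\bar L=M\ge L$ at $s=\lo$. Comparing with \eqref{eq:saving} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:schedule}}]
\emph{Existence.} By Lemma \ref{lem:iron}, there is a minimizing sequence of nonnegative, nonincreasing schedules. Since $\phi\ge0$ and $D_i(\lo_i)=\E\lambda_i-\E h_i$, equation \eqref{eq:P} bounds $\E\lambda_i$ along the sequence. Also $\lambda_i(s)\le\E\lambda_i/F_i(s)$. By Helly's theorem, a subsequence converges pointwise on $(\lo_i,\hi_i]$ for every $i$.

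By Fatou's lemma the limit is integrable, and each of its values $D_i(s)$ is at most the lower limit of the corresponding values along the subsequence. A second application of Fatou's lemma, to the nonnegative integrands in $J^\phi$, shows that the limit is a minimizer. Applying Lemma \ref{lem:iron} once more to each bidder, we may assume $D_i\ge0$ on $[\lo_i,\hi_i]$.

\emph{Optimality conditions.} The first term of $J^\phi$ is convex, continuous and G\^ateaux differentiable on $\prod_iL^1(F_i)$. Its derivative with respect to $\lambda_i$ is $-X_i$. By \eqref{eq:P}, $P_i$ is a continuous convex function of $(D_i(\lo_i),D_i)\in\R\times L^1[\lo_i,\hi_i]$, and this pair is a continuous affine function of $\lambda_i$.

For continuous convex functions, subdifferentials add, and they transform by the adjoint under a continuous affine change of variable \citep[Chapter I, Section 5]{ET76}. A perturbation $\zeta$ of $\lambda_i$ changes $D_i(s)$ by $\E[\zeta(\theta_i)\mathbf 1\{\theta_i>s\}]$. Hence $\partial P_i(\lambda_i)$ consists of the functions
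\[
\theta_i\mapsto2\kappa_iD_i(\lo_i)^++\int_{\lo_i}^{\theta_i}w(s)\,ds,\qquad\text{where }0\le w\le2\kappa_i\text{ and }wD_i=2\kappa_iD_i^+ .
\]
A profile is a minimizer if and only if $X_i\in\partial P_i(\lambda_i)$ for every $i$. This proves the converse statement, and it gives \eqref{eq:foc} for almost every type.

\emph{Boundedness.} Drop the index $i$. Suppose $D(\lo)>0$. Then $V'(\theta-\lambda(\theta))\ge2\kappa D(\lo)$ almost everywhere. Since $V$ is nonnegative, nondecreasing and convex, $V'(-\infty)=0$. So the monotone function $\lambda$ is bounded on $(\lo,\hi]$. Suppose instead that $D(\lo)=0$. Then for $s>\lo$,
\[
\lambda(s)F(s)\le\E[\lambda\mathbf 1\{\theta\le s\}]=\E[h\mathbf 1\{\theta\le s\}]-D(s)\le h(\lo)F(s),
\]
so $\lambda$ is again bounded.

Finally, choose the version of $\lambda$ that is right-continuous on $[\lo,\hi)$ and left-continuous at $\hi$. Since $V'$ is continuous, \eqref{eq:foc} then holds for every type.
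\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:benchmark}}]
Without learning in round $0$, the function $U_i$ is still convex and nonnegative, with subgradient $X_i$. Hence $\E[h_iX_i-U_i]=-U_i(\lo_i)\le0$, and \eqref{eq:upper} bounds profit by $\Pi^0$. Conversely, take the $\eps$-handicap auction with $\lambda=h$ and $U_i(\theta_i)=\int_{\lo_i}^{\theta_i}V_i'(s-h_i(s))\,ds$, where $\phi=W^\eps$. Since $h_i$ is nonincreasing, \eqref{eq:IC} holds for $z\in\Theta_i$. Without early learning, the proof of Proposition \ref{prop:implement} needs nothing more, and it gives a profit of at least $\Pi^0-K\eps$.

Since $P_i(h_i)=0$, we have $\Pi^*\le J^W(h)=\Pi^0$. Equality holds if and only if $X_i^0\in\partial P_i(h_i)$ for all $i$. The function $X_i^0$ is continuous and nondecreasing, so by the description of $\partial P_i$ above this is the stated condition.

For the lower bound, take the minimizer of $J^W$ from Proposition \ref{prop:schedule}, and let $\delta_i\ge0$ be the maximum of $D_i$ on $[\lo_i,\hi_i]$. Then
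\[
\E[X_i^0(\lambda_i-h_i)]=X_i^0(\lo_i)D_i(\lo_i)+\int D_i\,dX_i^0\le\delta_i .
\]
Convexity of $W$ gives $\E W(\theta-\lambda(\theta))\ge\Pi^0-\sum_i\delta_i$. Since $\lambda_i\ge0$, the slope of $D_i$ is at most one on $\R$. Therefore $\int_{\R}D_i^+\ge\delta_i^2/2$, that is, $P_i(\lambda_i)\ge\kappa_i\delta_i^2$. The claim follows from $\kappa_i\delta_i^2-\delta_i\ge-1/(4\kappa_i)$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:static}}]
(a) Write $\theta=(\mu,\dots,\mu)$. Raising every estimate by $s\ge0$ raises $g$, and hence $W$, by at most $s$. By symmetry, each partial derivative of $W$ on the diagonal lies in $[0,1/n]$. The unique minimizer in \eqref{eq:moreau} is symmetric, so $\lambda_i\in[0,2d/n]$. By convexity,
\[
W(\theta)\ge\Pi^*\ge W(\theta)+\min_\lambda\big\{\kappa|\lambda|^2-\lambda\cdot\nabla W(\theta)\big\}\ge W(\theta)-\frac dn .
\]
Since $g(\theta+z)\le\mu+d+\kappa|z|^2$, Lemma \ref{lem:planner}(a) gives $W(\theta)\le\mu+d$.

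For a lower bound, let the bidders in turn run the experiment with $\Delta=2d$ with probability $\pi$ and $\Delta=-2d\pi/(1-\pi)$ otherwise. Each run costs $d\pi/(1-\pi)$. Stop at the first success and give that bidder the object. By Lemma \ref{lem:planner}(c),
\[
W(\theta)\ge\big(1-(1-\pi)^n\big)\Big(\mu+2d-\frac d{1-\pi}\Big).
\]
With $\pi=n^{-1/2}$, the right-hand side tends to $\mu+d$.

(b) Bidders' payoffs are nonnegative, so it suffices to bound total surplus. In a static mechanism the increments $\Delta_i$ are independent. Let $A_i=\{\mu+\Delta_i>0\}$ and $\pi_i=\Pr(A_i)$. On $A_i$ we have $\Delta_i>|\mu|$. Since $\E\Delta_i=0$,
\[
\E[\Delta_i^2\mathbf 1_{A_i^c}]\ge\big(\E[\Delta_i\mathbf 1_{A_i}]\big)^2\ge\mu^2\pi_i^2 .
\]
Let $\nu$ be the number of events $A_i$ that occur, and let $Q=\Pr(\nu\ge1)$. When $\nu\ge1$, the highest bidder contributes $\mu+\Delta_i-\kappa\Delta_i^2\le\mu+d$. Every other bidder with a positive estimate has $\kappa\Delta_i^2\ge\kappa\mu^2$. So surplus is at most
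\[
(\mu+d)Q-\kappa\mu^2\Big(\E(\nu-1)^++\sum_i\pi_i^2\Big).
\]
Put $Q_i=\Pr(A_1\cup\dots\cup A_i)$ and $Q_0=0$. By independence, $\E(\nu-1)^+=\sum_i\pi_iQ_{i-1}$. Also $Q_i^2-Q_{i-1}^2\le2\pi_iQ_{i-1}+\pi_i^2$. Summing shows that the term in large parentheses is at least $Q^2/2$. Maximizing over $Q$ bounds surplus by $(\mu+d)^2/(2\kappa\mu^2)=2d(\mu+d)^2/\mu^2$.

As $n\to\infty$, the upper limit of the ratio of static to optimal profit is thus at most $2d(\mu+d)/\mu^2$. This tends to zero as $\mu\downarrow-d$.
\end{proof}

\section*{Appendix B}

This appendix solves the market of Section \ref{sec:static} with two bidders. Let $\eta^*\in(0,1)$ solve $3\eta^*+\log\eta^*=1-2\mu/d$. We show that the optimal reserve and profit are
\begin{equation}\label{eq:two}
\lambda_1=\lambda_2=d(1-\eta^*),\qquad\Pi^*=\mu+\frac d4(3\eta^*-1)(\eta^*+1).
\end{equation}

The planner faces the two-product search problem of \citet{KSV16}. The function $\Phi$ below is their solution; we verify the part that we need. For $y\ge-d$, let $\eta(y)\in(0,1]$ solve $\eta+\log\eta=-1-2y/d$, and put $\beta(y)=y+d(1+\eta(y))$. For $y<-d$ put $\beta(y)=d$. Then $\beta$ is continuously differentiable, and for $y>-d$,
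\[
\beta'=\frac{1-\eta}{1+\eta},\qquad\beta''=\frac{4\eta}{d(1+\eta)^3}.
\]
For $y_1\ge y_2$, let $\Phi(y_1,y_2)=0$ if $y_1\le-d$, and let $\Phi(y_1,y_2)=y_1+\kappa\big((\beta(y_2)-y_1)^+\big)^2$ otherwise. Extend $\Phi$ by symmetry. Since $\beta\ge d$, we have $\Phi\ge g$.

The pieces of $\Phi$ join smoothly. At $y_1=-d$ the value and the gradient vanish, and on the diagonal above $-d$ both partial derivatives equal $(1-\eta)/2$. Within the pieces with $y_1\ge y_2$ we have $\partial_1^2\Phi\le2\kappa$. The derivative $\partial_2^2\Phi$ is either zero or
\[
2\kappa\big(\beta'^2+(\beta-y_1)\beta''\big)\le2\kappa\,\frac{(1-\eta)^2+4\eta}{(1+\eta)^2}=2\kappa .
\]
So $\Phi$ is learning-proof, and $W\le\Phi$.

For $y\ge-d$, let $\omega(y)=W(y,y)-y$ and $\omega^*(y)=\Phi(y,y)-y=d(1+\eta)^2/4$. Then $\omega\le\omega^*$, with equality at $-d$. By symmetry $\partial_1W(y,y)=(1+\omega')/2$. For all $s$,
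\[
y+s\le W(y+s,y)\le W(y,y)+s\,\frac{1+\omega'}2+\kappa s^2 .
\]
Optimizing over $s$ gives $d(1-\omega')^2/4\le\omega\le\omega^*$. Hence $\omega'\ge-\eta=(\omega^*)'$, and so $\omega=\omega^*$.

Thus $\partial_iW(y,y)=(1-\eta(y))/2$. The point $y=\mu-d(1-\eta^*)$ satisfies $y\ge-d$ and $\eta(y)=\eta^*$. The handicaps in \eqref{eq:two} therefore satisfy the first-order condition of Theorem \ref{thm:public}. Substituting them into \eqref{eq:moreau} gives the stated profit.

\end{document}
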